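\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The entropy of stationary determinantal processes]{A formula and effective estimates for the entropy of stationary determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

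\begin{abstract}
We study the problem, posed by Lyons and Steif, of calculating the entropy of a stationary determinantal process on $\Z^d$. For every symbol and in every dimension we identify the entropy through a Fuglede--Kadison determinant and expand it as an explicit convergent series in the Fourier coefficients of the symbol. We deduce that the entropy is a real analytic function of the symbol, in the supremum norm, wherever the symbol is bounded away from $0$ and $1$. For rational symbols in one variable with algebraic coefficients, including those which attain the values $0$ and $1$, we use a transfer operator to compute $n$ digits of the entropy in time polynomial in $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\T^d=\R^d/\Z^d$, let $f:\T^d\to[0,1]$ be measurable and let $K$ be the operator on $\ell^2(\Z^d)$ with entries
$$K(x,y)=\int_{\T^d} f(\theta)e^{-2\pi i(x-y)\cdot\theta}\,\textup{d}\theta.$$
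The \emph{stationary determinantal process} with \emph{symbol} $f$ is the random configuration $\sigma\in\{-1,1\}^{\Z^d}$ whose law $\P^f$ satisfies
$$\P^f(\sigma_x=1\text{ for all }x\in X)=\det K_X$$
for every finite $X\subset\Z^d$. Here $K_X$ is the principal submatrix indexed by $X$, and the empty determinant is $1$. The \emph{entropy} of the process is the limit
$$H(f)=\lim_{\Lambda}\frac{-1}{|\Lambda|}\sum_{\omega\in\{-1,1\}^\Lambda}\P^f(\sigma|_\Lambda=\omega)\log\P^f(\sigma|_\Lambda=\omega)$$
along cubes $\Lambda$ of increasing size. These processes describe free fermions on a lattice and parallel edges in uniform spanning trees, and their ergodic theory was developed in \cite{sos,st,ls}.

Lyons and Steif \cite{ls} proved that all of these processes are isomorphic to Bernoulli shifts, so that $H(f)$ classifies them. They obtained upper and lower bounds for $H(f)$, evaluated it for a family of renewal processes, and listed its calculation as an open problem \cite[\S9]{ls}. Other bounds are due to Shirai and Takahashi \cite{st}. M\'esz\'aros \cite{mes} later showed, in the more general setting of local limits of kernels, that the entropy per site converges to the mean conditional entropy of a site given its predecessors in a random order. Evaluating such conditional entropies directly takes time exponential in the number of sites involved. We know of no earlier expression for $H(f)$ in terms of the Fourier coefficients of a general symbol.

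In this article we give such an expression, use it to determine the regularity of $H$, and show how to sum it quickly. Put $a=2f-1$ and $A=2K-I$, and let $a_x$ be the Fourier coefficients of $a$, so that $A(x,y)=a_{x-y}$. We regard a tuple $\x=(x_1,\ldots,x_k)$ of sites as a closed path. We write $O(\x)$ for the set of sites which occur in it an odd number of times, and give it the weight
\begin{equation}\label{weight}
W(\x)=A(x_1,x_2)A(x_2,x_3)\cdots A(x_k,x_1)\det A_{O(\x)}.
\end{equation}
Let $\Pi$ be multiplication by the indicator function of the random set $\{x:\sigma_x=-1\}$, and let $\Delta$ denote the Fuglede--Kadison determinant, which is recalled in \S\ref{classical}.

\begin{thm}\label{formula}
Let $d\geq1$ and let $f:\T^d\to[0,1]$ be measurable. For each $k\geq1$ the limit
$$c_k=c_k(f)=\lim_{n\to\infty}\ \sum_{x_2,\ldots,x_k\in[-n,n]^d\cap\Z^d}W(0,x_2,\ldots,x_k)$$
exists and satisfies $|c_k|\leq\norm{a}_\infty^k$, and
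\begin{equation}\label{series}
H(f)=\log2+\sum_{k=1}^\infty\frac{(-1)^k}{k}c_k=-\log\Delta(K-\Pi).
\end{equation}
Moreover, for $0\leq r<1$,
\begin{equation}\label{abel}
0\leq\log2+\sum_{k=1}^\infty\frac{(-r)^k}{k}c_k-H(f)\leq\log\frac{2}{1+r}.
\end{equation}
\end{thm}

No regularity is required of $f$, and the operator $K-\Pi$ need not be invertible. The nearest precedent is the determinant formula for the entropy of uniform spanning trees \cite{bp,ltree}. That formula involves a deterministic operator, because all spanning trees are equally likely. Here the operator is random, and its randomness is the process itself.

Our second result shows that the entropy has no singularities among symbols which stay away from $0$ and $1$, in any dimension and however slowly the Fourier coefficients decay. It may be compared with the theorem of Han and Marcus \cite{hm} on hidden Markov chains, whose proof relies on one-dimensional contraction. Let $\mathcal{P}_m\subset\R^{2m+1}$ denote the convex body of trigonometric polynomials $f:\T\to[0,1]$ of degree at most $m$.

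\begin{thm}\label{regular}
\begin{enumerate}
\item[(a)] Let $d\geq1$ and suppose that $\epsilon\leq f\leq1-\epsilon$ for some $\epsilon>0$. Then $H$ extends holomorphically to the ball of radius $\epsilon^{3/2}/3$ about $f$ in $L^\infty(\T^d;\C)$, and $|H-\log 2|\leq-\log(1-e^{-\epsilon})$ on this ball.
\item[(b)] For every $m\geq1$, the restriction of $H$ to $\mathcal{P}_m$ is $C^\infty$ up to the boundary, except at the constant symbols $0$ and $1$.
\end{enumerate}
\end{thm}

The number of paths which contribute to $c_k$ is in general at least exponential in $k$, so \eqref{series} is not yet a fast algorithm. We obtain one under the following assumption.

\begin{ass}\label{ass}
We have $d=1$, and $f:\T\to[0,1]$ is a non-constant rational function of $z=e^{2\pi i\theta}$ with algebraic coefficients.
\end{ass}

By partial fractions, $\sum_{x\geq1}a_xz^x$ is then a rational function with algebraic coefficients. Hence there are an $m\times m$ matrix $M$ and vectors $\beta,\gamma\in\C^m$, all with algebraic entries, such that
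\begin{equation}\label{real}
a_x=\beta^*M^{x-1}\gamma\qquad(x\geq1).
\end{equation}
The number $a_0$ is algebraic too. For a trigonometric polynomial one may take $m$ to be its degree.

\begin{thm}\label{fast}
Let $f$ satisfy Assumption \ref{ass}. There is a deterministic algorithm which, given $n\geq2$, returns a rational number within $2^{-n}$ of $H(f)$ after at most $C_f\,n^{O(m^3)}$ bit operations.
\end{thm}

The algorithm iterates a sum of weighted composition operators built from linear fractional maps. Such transfer operators were studied by Ruelle \cite{ruelle} and applied to Lyapunov exponents by Pollicott \cite{pol}. We reduce to finite rank by truncating Taylor series. This device was used by Jurga and Morris \cite{jm} to obtain effective bounds for Lyapunov exponents, and by Daud\'e, Flajolet and Vall\'ee \cite{dfv} and Lhote \cite{lhote} to compute continued fraction constants. In those works the truncation error is controlled by uniform contraction of a complex domain. Our maps can have parabolic fixed points when $f$ attains $0$ or $1$ (see Example \ref{cosine}). We therefore use the transfer operator only as an exact algebraic device, and bound the error through the operator $\sigma A$ on $\ell^2(\Z)$.

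In \S\ref{prel} we collect the facts that we need and construct the transfer operator. In \S\ref{approx} we prove Theorem \ref{formula} and define the approximations computed by the algorithm. In \S\ref{est} we estimate the coefficients $c_k$ and prove Theorems \ref{regular} and \ref{fast}. We work out two examples in \S\ref{eg}, and in \S\ref{further} we describe what can be computed when $d\geq2$.

\section{Preliminaries}\label{prel}

\subsection{Correlations and closed paths}

We identify a configuration $\sigma$ with the diagonal unitary operator whose entries are $\sigma_x$, and write $\E$ for expectation under $\P^f$. Expanding $\prod_{x\in X}(2\cdot\mathbf{1}_{\sigma_x=1}-1)$ gives
\begin{equation}\label{corr}
\E\prod_{x\in X}\sigma_x=\sum_{Y\subseteq X}2^{|Y|}(-1)^{|X\setminus Y|}\det K_Y=\det A_X.
\end{equation}
By Fourier inversion on $\{-1,1\}^\Lambda$, a configuration $\sigma$ on a finite set $\Lambda$ has probability
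\begin{equation}\label{prob}
2^{-|\Lambda|}\sum_{X\subseteq\Lambda}\det A_X\prod_{x\in X}\sigma_x=2^{-|\Lambda|}\det(I+\sigma A_\Lambda).
\end{equation}
We will also use \emph{negative association} \cite[Theorem 8.1]{lyons}: if $E_1,\ldots,E_j$ are events which depend on disjoint sets of sites, and are all increasing or all decreasing, then $\P^f(\bigcap E_i)\leq\prod\P^f(E_i)$.

The weight \eqref{weight} makes sense for any complex matrix $A$ indexed by a finite set $\Lambda$, and we put
$$t_k(A)=\sum_{\x\in\Lambda^k}W(\x).$$
This is a polynomial of degree at most $2k$ in the entries of the matrix. By \eqref{corr},
\begin{equation}\label{trace}
t_k(A_\Lambda)=\E\tr(\sigma A_\Lambda)^k.
\end{equation}

\begin{lma}\label{moments}
The limit defining $c_k$ exists, and with $\Lambda$ running through cubes,
$$c_k=\E\langle\delta_0,(\sigma A)^k\delta_0\rangle=\lim_\Lambda\frac{t_k(A_\Lambda)}{|\Lambda|}.$$
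In particular $|c_k|\leq\norm{a}_\infty^k$.
\end{lma}

\begin{proof}
Extend $A_\Lambda$ by zero to $\ell^2(\Z^d)$. For $\Lambda\ni0$ put $c_k(\Lambda)=\E\langle\delta_0,(\sigma A_\Lambda)^k\delta_0\rangle$. By \eqref{corr} this is the sum of $W(\x)$ over the paths in $\Lambda$ with $x_1=0$. If $\Lambda_n$ is any sequence of finite sets with $\Lambda_n\supseteq[-n,n]^d\cap\Z^d$, then the contractions $A_{\Lambda_n}$ converge strongly to $A$. Hence $c_k(\Lambda_n)\to\E\langle\delta_0,(\sigma A)^k\delta_0\rangle$ by dominated convergence. This gives the first equality. Since the sequence was arbitrary, it also shows that $c_k(\Lambda)$ is uniformly close to $c_k$ once $\Lambda$ contains a large cube about $0$. The second equality now follows from $t_k(A_\Lambda)=\sum_{x\in\Lambda}c_k(\Lambda-x)$. Finally $\norm{\sigma A}=\norm{a}_\infty$.
\end{proof}

Suppose now that $d=1$ and that, for some $\alpha>0$ and $C_0\geq1$,
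\begin{equation}\label{decay}
\sum_{x\in\Z}|a_x|e^{\alpha|x|}\leq C_0.
\end{equation}
The total length of a path is at least its diameter, so
\begin{equation}\label{long}
\sum_{x_1=0,\ \operatorname{diam}\x>N}|A(x_1,x_2)\cdots A(x_k,x_1)|\leq C_0^ke^{-\alpha N}.
\end{equation}
Write $A_N=A_{\{1,\ldots,N\}}$. A path of diameter $D$ has $\max\{N-D,0\}$ translates inside $\{1,\ldots,N\}$. Therefore $t_k(A_{N+1})-t_k(A_N)$ is the sum of $W(\x)$ over the paths with $x_1=0$ and diameter at most $N$. Since $|\det A_X|\leq1$, we obtain
\begin{equation}\label{finite}
|c_k-t_k(A_{N+1})+t_k(A_N)|\leq C_0^ke^{-\alpha N}.
\end{equation}

\subsection{Determinants, Tauberian theory and polynomials}\label{classical}

The uniformly bounded random operators $T=T(\sigma)$ on $\ell^2(\Z^d)$ which are covariant under translations form a von Neumann algebra with trace $\tau(T)=\E\langle\delta_0,T\delta_0\rangle$. The \emph{Fuglede--Kadison determinant} \cite{fk} is
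$$\Delta(T)=\inf_{\eta>0}\exp\left(\tfrac12\tau(\log(T^*T+\eta I))\right).$$
It is multiplicative and upper semicontinuous in norm, it equals $1$ on unitaries, and it satisfies $\Delta(T)\leq\norm{T}$ and $\Delta(e^T)=e^{\Re\tau(T)}$.

We need two further classical results. Littlewood's Tauberian theorem \cite{little} states that if $b_k=O(1/k)$ and $\sum b_kr^k\to b$ as $r\uparrow1$, then $\sum b_k$ converges to $b$. Markov's inequality \cite{wil} states that for each compact convex set in $\R^n$ with non-empty interior there is a constant $C$ such that $\sup|\nabla P|\leq C(\deg P)^2\sup|P|$ for every real polynomial $P$, both suprema being taken over that set.

\subsection{Transfer operator}\label{op}

Fix $a_0\in\R$ and $M,\beta,\gamma$ as in \eqref{real}. We call these the \emph{data}. Together with $a_{-x}=\overline{a_x}$ they determine the Hermitian matrices $A_N$. For a scalar $u$ and an $m\times m$ matrix $R$ put
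$$s(R)=a_0-\beta^*R\beta,\qquad\phi(u,R)=MRM^*+\frac{u\,(\gamma-MR\beta)(\gamma^*-\beta^*RM^*)}{1+u\,s(R)}.$$
The next lemma is a form of the Riccati recursion of linear filtering.

\begin{lma}\label{riccati}
Suppose that $\norm{A_N}<1$, $0<r\leq1$ and $\sigma\in\{-1,1\}^N$. Then the recursion $R_0=0$, $R_j=\phi(r\sigma_j,R_{j-1})$ is well defined for $1\leq j\leq N$, and
$$\det(I+r\sigma A_N)=\prod_{j=1}^N\bigl(1+r\sigma_js(R_{j-1})\bigr).$$
\end{lma}

\begin{proof}
The matrices $Z_j=r^{-1}\operatorname{diag}(\sigma_1,\ldots,\sigma_j)+A_j$ are invertible. Let $V_j$ have columns $M^{j-1}\gamma,\ldots,M\gamma,\gamma$. We show by induction that $R_j=V_jZ_j^{-1}V_j^*$. By \eqref{real},
$$Z_{j+1}=\begin{pmatrix}Z_j&V_j^*\beta\\ \beta^*V_j&r^{-1}\sigma_{j+1}+a_0\end{pmatrix},\qquad V_{j+1}=\begin{pmatrix}MV_j&\gamma\end{pmatrix}.$$
The Schur complement of $Z_j$ is $t=r^{-1}\sigma_{j+1}+s(R_j)$. Thus $\det Z_{j+1}=t\det Z_j$, which shows that $t\neq0$ and gives the product formula. Moreover
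$$Z_{j+1}^{-1}=\begin{pmatrix}Z_j^{-1}&0\\0&0\end{pmatrix}+\frac1t\begin{pmatrix}-Z_j^{-1}V_j^*\beta\\1\end{pmatrix}\begin{pmatrix}-\beta^*V_jZ_j^{-1}&1\end{pmatrix}.$$
Multiplying by $V_{j+1}$ on the left and $V_{j+1}^*$ on the right yields $\phi(r\sigma_{j+1},R_j)$.
\end{proof}

We will run two copies of this recursion. The first, with $r=1$, generates the probabilities \eqref{prob}, and it acts linearly on a space of fixed dimension. Let $\mathcal{M}$ be the span of all minors of a variable $m\times m$ matrix $Y$, including the empty minor $1$. For $\omega=\pm1$ put
$$(\mathcal{B}_\omega F)(Y)=\tfrac12(1+\omega s(Y))\,F(\phi(\omega,Y)).$$

\begin{lma}\label{minors}
$\mathcal{B}_\omega$ maps $\mathcal{M}$ into itself. The entries of its matrix in the basis of minors are polynomials with rational coefficients in the data and their conjugates.
\end{lma}

\begin{proof}
The matrix $\phi(\omega,Y)$ is the Schur complement of the last diagonal entry, $\omega+s(Y)$, in
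$$\begin{pmatrix}M\\-\beta^*\end{pmatrix}Y\begin{pmatrix}M^*&\beta\end{pmatrix}+\begin{pmatrix}0&-\gamma\\ \gamma^*&\omega+a_0\end{pmatrix}.$$
So the product of $\omega+s(Y)=\omega(1+\omega s(Y))$ with a minor of $\phi(\omega,Y)$ is a minor of this matrix. By Laplace expansion and the Cauchy--Binet formula, it is a linear combination of minors of $Y$ with coefficients of the required form.
\end{proof}

In the second copy $r$ is a variable. Let $\mathcal{V}_J$ be the space of formal power series in $r$ and the entries of $R$, modulo terms of total degree greater than $J$. The series $\phi(\omega r,R)$ has no constant term, so
$$(\mathcal{C}_\omega G)(r,R)=G(r,\phi(\omega r,R))$$
defines an operator on $\mathcal{V}_J$. Our \emph{transfer operator} is
$$\cL=\mathcal{B}_{1}\otimes\mathcal{C}_{1}+\mathcal{B}_{-1}\otimes\mathcal{C}_{-1}.$$
It acts on $\mathcal{M}\otimes\mathcal{V}_J$, whose dimension is $\binom{2m}{m}\binom{J+m^2+1}{m^2+1}$.

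\section{Approximations of $H$}\label{approx}

By \eqref{prob},
\begin{equation}\label{entropy}
\log2-H(f)=\lim_\Lambda\frac{1}{|\Lambda|}\E\log\det(I+\sigma A_\Lambda).
\end{equation}
Convergence of moments does not usually imply convergence of normalised logarithmic determinants, because a few very small eigenvalues may dominate. Here the determinant is also proportional to the probability of the configuration, and this rules out the difficulty.

\begin{lma}\label{gibbs}
For every finite $\Lambda$ and $0\leq r<1$,
$$0\leq\E\log\det(I+\sigma A_\Lambda)-\E\log\det(I+r\sigma A_\Lambda)\leq|\Lambda|\log\frac2{1+r}.$$
\end{lma}

\begin{proof}
By \eqref{prob} for the symbol $(1+ra)/2$, the numbers $2^{-|\Lambda|}\det(I+r\sigma A_\Lambda)$ form a probability distribution. None of them vanishes, since $\norm{r\sigma A_\Lambda}<1$. The middle expression is the relative entropy of \eqref{prob} with respect to this distribution, so it is non-negative.

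The map $\lambda\mapsto(1+\lambda)/(1+r\lambda)$ sends the closed unit disc onto the disc with diameter $[0,2/(1+r)]$. Applying this to each eigenvalue of the contraction $\sigma A_\Lambda$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
The assertions about $c_k$ are in Lemma \ref{moments}. For $0\leq r<1$, \eqref{trace} gives
$$\E\log\det(I+r\sigma A_\Lambda)=-\sum_{k=1}^\infty\frac{(-r)^k}{k}t_k(A_\Lambda).$$
As $|t_k(A_\Lambda)|\leq|\Lambda|$, we may divide by $|\Lambda|$ and pass to the limit term by term. Lemma \ref{gibbs} and \eqref{entropy} then give \eqref{abel}. So the series in \eqref{series} is Abel summable to $H(f)-\log2$. Its terms are $O(1/k)$, and by Littlewood's theorem it converges to this value.

Put $T=\sigma A$. By Lemma \ref{moments}, $\log\Delta(I+rT)=-\sum_k(-r)^kc_k/k$, which tends to $\log2-H(f)$ as $r\uparrow1$. Von Neumann's inequality gives $\norm{(I+T)(I+rT)^{-1}}\leq2/(1+r)$, and hence $\Delta(I+T)\leq\frac2{1+r}\Delta(I+rT)$. Upper semicontinuity gives $\Delta(I+T)\geq\lim_{r\uparrow1}\Delta(I+rT)$. Thus $\log\Delta(I+T)=\log2-H(f)$. Since $I+T=2\sigma(K-\Pi)$, the last equality in \eqref{series} follows.
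\end{proof}

For the rest of this section $d=1$. In view of \eqref{series} and \eqref{finite} we approximate $H(f)$ by
\begin{equation}\label{HJN}
H_{J,N}=\log2+\sum_{k=1}^J\frac{(-1)^k}{k}\bigl(t_k(A_{N+1})-t_k(A_N)\bigr).
\end{equation}
The transfer operator evaluates this sum exactly. Define $g\in\mathcal{M}\otimes\mathcal{V}_J$ by
$$g(Y,r,R)=\sum_{\omega=\pm1}\tfrac12(1+\omega s(Y))\log(1+\omega r\,s(R)).$$

\begin{prop}\label{exact}
For arbitrary data $a_0\in\R$, $M\in\C^{m\times m}$, $\beta,\gamma\in\C^m$ and all $J,N\geq1$,
$$(\cL^Ng)(0,r,0)=-\sum_{k=1}^J\frac{(-r)^k}{k}\bigl(t_k(A_{N+1})-t_k(A_N)\bigr)\pmod{r^{J+1}}.$$
\end{prop}

\begin{proof}
The coefficients on both sides are polynomials in the real and imaginary parts of the data. It is therefore enough to treat the non-empty open set of data for which $\norm{A_{N+1}}<1$. Given $\sigma\in\{-1,1\}^{N+1}$, put $Y_0=R_0=0$, $Y_j=\phi(\sigma_j,Y_{j-1})$ and $R_j=\phi(r\sigma_j,R_{j-1})$. By the definitions of $\cL$ and $g$, the left hand side is the Taylor polynomial in $r$ of
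$$\sum_\sigma\log\bigl(1+r\sigma_{N+1}s(R_N)\bigr)\prod_{j=1}^{N+1}\tfrac12\bigl(1+\sigma_js(Y_{j-1})\bigr).$$
By Lemma \ref{riccati} this equals
$$\sum_\sigma2^{-N-1}\det(I+\sigma A_{N+1})\bigl(\log\det(I+r\sigma A_{N+1})-\log\det(I+r\sigma A_N)\bigr).$$
Expand the logarithms into traces and the traces into closed paths. The result follows from the identity $\sum_\sigma2^{-N-1}\det(I+\sigma A_{N+1})\prod_{x\in X}\sigma_x=\det A_X$.
\end{proof}

Both remaining theorems now depend on bounds for $c_k$. For Theorem \ref{regular}(a) we need a bound for complex symbols, where \eqref{prob} is no longer a probability. For Theorems \ref{regular}(b) and \ref{fast} we need decay of $c_k$ when $\norm{a}_\infty=1$.

\section{Estimates}\label{est}

\subsection{Estimates on $c_k$ for complex symbols}

For a complex matrix the measure \eqref{prob} may have total variation exponential in $|\Lambda|$, so we do not use it. Instead we represent the signs $\sigma_x$ by commuting involutions whose norms are close to $1$. The construction perturbs the usual dilation of a determinantal process to a unit vector in an exterior power \cite[\S8]{lyons}.

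\begin{prop}\label{complex}
Let $\Lambda$ be finite, let $D$ be a Hermitian matrix indexed by $\Lambda$ with $\norm{D}\leq\rho<1$, and let $B$ be any complex matrix indexed by $\Lambda$. Then
$$|t_k(D+B)|\leq|\Lambda|\,(\rho+\norm{B})^k\exp\left(\frac{k\norm{B}}{\sqrt{1-\rho^2}}\right).$$
\end{prop}

\begin{proof}
Write $A=D+B$ and $n=|\Lambda|$, and let $(e_x)$ be the standard basis of $\C^\Lambda$. Define an isometry $E:\C^\Lambda\to\mathcal{H}=\C^\Lambda\oplus\C^\Lambda$ by
$$Eu=\left(\tfrac12(I+D)\right)^{1/2}u\ \oplus\ \left(\tfrac12(I-D)\right)^{1/2}u.$$
The exterior product $\Omega$ of the vectors $Ee_x$ is a unit vector in $\bigwedge^n\mathcal{H}$. For any operator $G$ on $\mathcal{H}$ we have $\langle\Omega,(\wedge^nG)\Omega\rangle=\det(E^*GE)$.

Put $B'=B(I-D^2)^{-1/2}$. Define linear functionals $\xi_x$ and rank one operators $Q_x$ on $\mathcal{H}$ by
$$\xi_x(u\oplus v)=(u+B'v)(x),\qquad Q_xh=\xi_x(h)\,(e_x\oplus0).$$
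Then $Q_x^2=Q_x$, and $Q_xQ_y=0$ for $x\neq y$. Hence the operators $U_x=-\wedge^n(I-2Q_x)$ commute and satisfy $U_x^2=I$. Also
$$\xi_x\bigl(EE^*(e_y\oplus0)\bigr)=\tfrac12\bigl(I+D+B'(I-D^2)^{1/2}\bigr)(x,y)=\tfrac12(I+A)(x,y).$$
Using $\det(I-FG)=\det(I-GF)$, we find that for $X\subseteq\Lambda$,
$$\Bigl\langle\Omega,\prod_{x\in X}U_x\,\Omega\Bigr\rangle=(-1)^{|X|}\det\Bigl(I-2\sum_{x\in X}E^*Q_xE\Bigr)=(-1)^{|X|}\det(-A_X)=\det A_X.$$
Consequently $\langle\Omega,U_{x_1}\cdots U_{x_k}\Omega\rangle=\det A_{O(\x)}$ for every path $\x$. Let $U=\sum_xe_xe_x^*\otimes U_x$, a block diagonal operator on $\C^\Lambda\otimes\bigwedge^n\mathcal{H}$. Then
$$t_k(A)=\sum_{x\in\Lambda}\bigl\langle e_x\otimes\Omega,\,(U(A\otimes I))^k\,e_x\otimes\Omega\bigr\rangle,$$
and so $|t_k(A)|\leq n\norm{A}^k\max_x\norm{U_x}^k$.

It remains to bound $\norm{U_x}$. Let $w=(B')^*e_x$, so that $\norm{w}\leq\norm{B}/\sqrt{1-\rho^2}$. If $w=0$ then $U_x$ is unitary. Otherwise $I-2Q_x$ is the identity on the orthogonal complement of the plane spanned by $e_x\oplus0$ and $0\oplus w$. In an orthonormal basis of this plane it has the matrix
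$$\begin{pmatrix}-1&-2\norm{w}\\0&1\end{pmatrix},$$
whose singular values are $\sqrt{1+\norm{w}^2}\pm\norm{w}$. Only one singular value of $I-2Q_x$ exceeds $1$, and therefore $\norm{U_x}\leq\sqrt{1+\norm{w}^2}+\norm{w}\leq e^{\norm{w}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}(a)]
For complex $h$ with $\norm{h}_\infty<\epsilon^{3/2}/3$, let $P_{k,\Lambda}(h)$ be the value of $t_k(A_\Lambda)/|\Lambda|$ for the symbol $f+h$. Apply Proposition \ref{complex} with $\rho=1-2\epsilon$ and $\norm{B}\leq2\norm{h}_\infty$. Since $\epsilon\leq\frac12$ we have $1-\rho^2\geq2\epsilon$, and hence $\norm{B}\leq\norm{B}/\sqrt{1-\rho^2}\leq\epsilon/2$. Thus
$$|P_{k,\Lambda}(h)|\leq(1-\tfrac32\epsilon)^ke^{\epsilon k/2}\leq e^{-\epsilon k}.$$
For real $h$, Lemma \ref{moments} shows that $P_{k,\Lambda}(h)\to c_k(f+h)$ along cubes. For $h=h_1+ih_2$ with $h_1,h_2$ real, the polynomials $\zeta\mapsto P_{k,\Lambda}(h_1+\zeta h_2)$ have degree at most $2k$ and converge for small real $\zeta$, so they also converge at $\zeta=i$.

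The limit extends $c_k$ to the ball. It is bounded by $e^{-\epsilon k}$ and is a polynomial on each complex line, so it is holomorphic. The series \eqref{series} therefore converges uniformly on the ball, and $\sum_ke^{-\epsilon k}/k=-\log(1-e^{-\epsilon})$.
\end{proof}

\subsection{Estimates on $c_k$ for symbols which attain $0$ or $1$}

In this case $A$ almost preserves the norm of functions concentrated near certain frequencies. We show that multiplication by a typical configuration destroys such concentration.

\begin{prop}\label{tail}
Let $d=1$ and let $f:\T\to[0,1]$ satisfy \eqref{decay}. Suppose that
\begin{equation}\label{zeros}
1-a(\theta)^2\geq\kappa|q(e^{2\pi i\theta})|^2\qquad(\theta\in\T),
\end{equation}
where $\kappa>0$ and $q$ is a monic polynomial of degree $p\geq1$ with all roots in the closed unit disc. Then
$$|c_k|\leq C\exp\bigl(-ck^{1/(2p+1)}\bigr)$$
for constants $C,c>0$ which depend only on $\alpha$, $C_0$, $\kappa$ and $p$.
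\end{prop}

\begin{proof}
Let $Su(x)=u(x-1)$ and put $\cE(u)=\norm{u}^2-\norm{Au}^2$. By \eqref{zeros} and Parseval's identity, $\cE(u)\geq\kappa\norm{q(S)u}^2$. Suppose that $u$ is supported on $\ell$ consecutive sites and that $|\zeta|\leq1$. Then $u$ and $S^\ell u$ have disjoint supports, so
$$\norm{u}\leq\norm{(S^\ell-\zeta^\ell)u}\leq\ell\norm{(S-\zeta)u}.$$
Applying this to the factors of $q$ in turn gives
\begin{equation}\label{poincare}
\norm{q(S)u}\geq(\ell+p)^{-p}\norm{u}.
\end{equation}

Fix $\ell\geq2p$ and partition $\Z$ into blocks of $\ell$ consecutive sites. Call a block \emph{good} if it contains both a run of $p$ consecutive $+1$s and a run of $p$ consecutive $-1$s.

We first bound the probability that a block is not good. Both $f$ and $1-f$ are at least $(1-a^2)/4$. So if $X$ consists of $p$ consecutive sites, \eqref{poincare} shows that all eigenvalues of $K_X$ and $(I-K)_X$ are at least $\kappa(2p)^{-2p}/4$. By \eqref{prob}, each of the two constant configurations on $X$ then has probability at least $\nu=(\kappa(2p)^{-2p}/4)^p$. Applying negative association to $\lfloor\ell/p\rfloor$ disjoint intervals, once for each sign, we get
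\begin{equation}\label{bad}
\P^f(\text{a given block is not good})\leq2(1-\nu)^{\lfloor\ell/p\rfloor}.
\end{equation}

Next let $\sigma$ be a configuration in which every block is good. Write $u\in\ell^2(\Z)$ as $u_++u_-$, where $u_\pm$ is supported on $\{\sigma=\pm1\}$. Choose a run of $p$ consecutive $-1$s in each block. These runs cut $u_+$ into pieces, each supported on at most $2\ell$ consecutive sites, whose images under $q(S)$ have disjoint supports. By \eqref{poincare}, $\cE(u_+)\geq\kappa(3\ell)^{-2p}\norm{u_+}^2$, and the same holds for $u_-$. Since $\sigma u=u_+-u_-$, the parallelogram law gives
$$\cE(u)+\cE(\sigma u)=2\cE(u_+)+2\cE(u_-)\geq\eta\norm{u}^2,\qquad\eta=2\kappa(3\ell)^{-2p}.$$
Put $T=\sigma A$ and take $u=Av$. Since $|a|\leq1$ we have $\cE(Av)\leq\cE(v)$. Therefore
$$\norm{v}^2-\norm{T^2v}^2=\cE(v)+\cE(\sigma Av)\geq\eta\norm{Av}^2\geq\eta\norm{T^2v}^2,$$
so that $\norm{T^2}\leq(1+\eta)^{-1/2}$.

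Finally, let $N=\lceil k(1+\log C_0)/\alpha\rceil$. By \eqref{long}, changing $\sigma$ outside $[-N,N]$ changes $\langle\delta_0,(\sigma A)^k\delta_0\rangle$ by at most $2e^{-k}$. If all blocks which meet $[-N,N]$ are good, such a change can make every block good. Otherwise we bound the matrix element by $1$. Lemma \ref{moments} and \eqref{bad} give
$$|c_k|\leq(1+\eta)^{-\lfloor k/2\rfloor/2}+2e^{-k}+2(2N+1)(1-\nu)^{\lfloor\ell/p\rfloor}.$$
The choice $\ell=2p+\lceil k^{1/(2p+1)}\rceil$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}(b)]
Fix $0<\delta<\frac12$ and let $\mathcal{P}$ be the set of $f\in\mathcal{P}_m$ with $\delta\leq\int f\leq1-\delta$. It is compact and convex and has non-empty interior. Every element of $\mathcal{P}_m$ other than $0$ and $1$ has a relative neighbourhood of this form.

For $f\in\mathcal{P}$ the Fej\'er--Riesz theorem gives $1-a^2=\kappa|q|^2$, where $q$ is monic and has its roots in the closed unit disc. After multiplying $q$ by a power of $z$ we may assume that its degree is $2m$. Then $\kappa\geq4^{-2m}\max(1-a^2)$, which is bounded away from zero on $\mathcal{P}$ by compactness. Condition \eqref{decay} holds with $\alpha=1$ and $C_0=(2m+1)e^m$. Hence Proposition \ref{tail} applies uniformly on $\mathcal{P}$.

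On $\mathcal{P}$ the coefficient $c_k$ is a real polynomial of degree at most $2k$. By Markov's inequality its derivatives of order $j$ are $O_j(k^{2j}\exp(-ck^{1/(4m+1)}))$. So \eqref{series} and all its term by term derivatives converge uniformly on $\mathcal{P}$.
\end{proof}

\subsection{Summary}

We can now bound both the error and the cost of the approximations \eqref{HJN}.

\begin{proof}[Proof of Theorem \ref{fast}]
In this proof multiplicative constants may depend on $f$. As $f$ is real analytic, \eqref{decay} holds. The rational function $a$ has degree at most $2m$, so $1-a^2$ has at most $4m$ zeros. Those on the unit circle have even multiplicity. Let $q$ be the monic polynomial which has these zeros with half their multiplicities, or let $q(z)=z$ if there are none. Then \eqref{zeros} holds with $p\leq2m$.

Take $N=\lceil J(1+\log C_0)/\alpha\rceil$. By \eqref{series}, \eqref{finite} and Proposition \ref{tail},
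$$|H(f)-H_{J,N}|\leq Je^{-J}+\sum_{k>J}\frac Ck\exp\bigl(-ck^{1/(2p+1)}\bigr).$$
This is at most $2^{-n-2}$ when $J=C'n^{2p+1}$, for a suitable integer constant $C'$.

Next we round the data. Each of $t_k(A_N)$ and $t_k(A_{N+1})$ is a signed sum of at most $(N+1)^kk!$ monomials of degree at most $2k$ in the numbers $a_x$, $|x|\leq N$, and these numbers have modulus at most $1$. Changing the data by $2^{-P}$ changes each such $a_x$ by at most $2^{O(N)-P}$. So there is $P=O(J\log J)$ such that rounding the real and imaginary parts of the data to $P$ binary places changes $H_{J,N}$ by at most $2^{-n-2}$. The data are fixed algebraic numbers, so the rounding takes time polynomial in $P$.

Proposition \ref{exact} applies to the rounded data, whether or not they come from a symbol with values in $[0,1]$. Thus the rounded value of $\log2-H_{J,N}$ is the sum of the coefficients of the polynomial $(\cL^Ng)(0,r,0)$. We compute it in exact arithmetic.

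The space $\mathcal{M}\otimes\mathcal{V}_J$ has dimension $O(J^{m^2+1})$. The matrices $\mathcal{B}_\omega$ are given by Lemma \ref{minors}. Each column of $\mathcal{C}_\omega$, and the vector $g$, is obtained by $O(J)$ additions and multiplications of truncated power series. The entries of $\cL$ and $g$ can be written over one denominator, namely $J!$ times a power of $2$, and their bit lengths are bounded by a polynomial in $J$ and $P$. The bit lengths grow at most linearly during the $N$ multiplications by $\cL$. The total cost is therefore $J^{O(m^2)}=n^{O(m^3)}$ bit operations, up to a constant factor. Computing $\log2$ to within $2^{-n-2}$ finishes the algorithm.
\end{proof}

When $0<f<1$ the bound $|c_k|\leq\norm{a}_\infty^k$ allows $J=O(n)$, and the exponent improves to $O(m^2)$.

\section{Examples}\label{eg}

\begin{exam}
If $a$ is constant then only constant paths contribute. So $c_k=a^{k+1}$ for odd $k$ and $c_k=a^k$ for even $k$, and \eqref{series} sums to $-f\log f-(1-f)\log(1-f)$, as it should.

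Now let $d$ be arbitrary and suppose that $\int f=\frac12$, so that $a_0=0$. The weight $W(\x)$ is homogeneous of degree $k+|O(\x)|$ in $a$, and this degree is even. The only non-zero weights of degree less than $6$ come from the paths $(0,x)$ and $(0,x,0,x)$, and they equal $-|a_x|^4$ and $|a_x|^4$ respectively. By Theorem \ref{regular}(a),
$$H(f)=\log2-\frac14\sum_{x\neq0}|a_x|^4+O(\norm{a}_\infty^6).$$
\end{exam}

\begin{exam}\label{cosine}
Let $f(\theta)=\frac12+b\cos2\pi\theta$ with $|b|\leq\frac12$. We may take $m=1$, $a_0=M=0$, $\beta=1$ and $\gamma=b$. Then
$$\phi(u,R)=\frac{ub^2}{1-uR},\qquad\mathcal{B}_\omega1=\frac{1-\omega Y}{2},\qquad\mathcal{B}_\omega Y=\frac{\omega b^2}{2}.$$
Counting closed walks on $\Z$ shows that $c_k=0$ for odd $k$, that $c_2=-2b^4$, $c_4=2b^4$, $c_6=-14b^8$ and $c_8=14b^8+O(b^{12})$, and that all later coefficients are divisible by $b^{12}$. Hence
$$H(f)=\log2-\tfrac12b^4-\tfrac7{12}b^8+O(b^{12}).$$
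By Theorem \ref{regular} this function of $b$ is real analytic on $(-\frac12,\frac12)$ and $C^\infty$ on $[-\frac12,\frac12]$.

At $b=-\frac12$ we have $f(\theta)=\sin^2\pi\theta$, and $\phi(1,\cdot)$ has a parabolic fixed point at $R=\frac12$. Here $1-a^2=\frac14|z^2-1|^2$, so Proposition \ref{tail} gives $|c_k|\leq C\exp(-ck^{1/5})$.
\end{exam}

\section{Higher dimensions}\label{further}

Theorems \ref{formula} and \ref{regular}(a) hold in every dimension, and the first of them gives a slower algorithm when $d\geq2$. Let $f$ be a trigonometric polynomial on $\T^d$ with algebraic coefficients and $0<f<1$, and suppose that $a$ has $L$ non-zero Fourier coefficients. Then $c_k$ is a sum of at most $L^k$ weights, each requiring one determinant of size at most $k$. Since $|c_k|\leq\norm{a}_\infty^k$, the first $O(\log(1/\epsilon))$ terms of \eqref{series} determine $H(f)$ to within $\epsilon$. This takes deterministic time polynomial in $1/\epsilon$.

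We have not obtained an analogue of Theorem \ref{fast} for $d\geq2$. Its proof uses the fact that the part of $A$ which connects the two sides of a cut in $\Z$ has rank at most $m$, so that the transfer operator acts on functions of boundedly many variables. For a cut through a large cube in $\Z^d$ this rank grows with the size of the cube.

\end{document}
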